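\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\hx}{{\hat x}}
\newcommand{\hX}{{\widehat X}}
\newcommand{\hG}{{\widehat\G}}
\newcommand{\hPhi}{{\widehat\Phi}}
\newcommand{\tomega}{{\widetilde\omega}}
\newcommand{\btau}{{\bar\tau}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\dist}{\operatorname{dist}}
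\newcommand{\sep}{\operatorname{sep}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}

\newcommand{\qed}{\hfill\mbox{\rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\vspace{1ex}}

\title{The critical dimension in the stable mixing local limit theorem for intermittent maps and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions $d$ in which the mixing local limit theorem holds for $\R^d$-valued aperiodic H\"older observables of intermittent maps, solenoids, semiflows and flows. For Lipschitz observables in the $\alpha$-stable regime, it holds if and only if $d<\kappa\alpha(\alpha+1)$, where $\kappa$ is the least number of values at neutral fixed points whose convex hull contains zero. In particular, it holds for typical observables in every dimension. Melbourne, P\`ene \& Terhesiu required either $d<\alpha^2$ or a half-space condition. We also find the sharp threshold for each H\"older exponent, for fixed points of unequal orders, and for test functions that do not vanish at the fixed points.
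\end{abstract}

\tableofcontents

\section{Introduction}

Birkhoff sums for intermittent maps converge to a stable law when the neutral fixed points are sufficiently sticky and the observable does not vanish there~\cite{Gouezel04}. Local limit theorems with a stable limit were proved for Gibbs-Markov maps by Aaronson \& Denker~\cite{AD01}, and for certain suspensions by Aaronson \& Terhesiu~\cite{AT20}. In the diffusive regime, intermittent maps and flows were treated by Gou\"ezel~\cite{Gouezel05} and by Dolgopyat \& N\'andori~\cite{DN20}.

Recently, Melbourne, P\`ene \& Terhesiu~\cite{MPT} obtained a stable mixing local limit theorem (MLLT) for $\R^d$-valued observables of intermittent maps and flows. They assume that $d<\alpha^2$, which forces $d\le3$. Alternatively, they assume enough smoothness together with a condition that holds when the values at the neutral fixed points lie in an open half-space. They also need at least $d+1$ neutral fixed points. These restrictions are the first two caveats in their introduction. Here we remove the condition on the number of fixed points, and we replace the condition on $d$ by one that is necessary and sufficient.

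We first describe the results in the setting of~\cite[Theorem~1.2 and Example~1.3]{MPT}. General statements are in Section~\ref{sec:results}.

\begin{example}\label{ex:Thaler}
Let $f:[0,1]\to[0,1]$ be a mixing Markov intermittent map with neutral fixed points $x_1,\dots,x_k$, each of exponent $1+1/\alpha$ with $\alpha\in(1,2]$, and let $\mu_X$ be its absolutely continuous invariant probability measure. Put $a_n=n^{1/\alpha}$ if $\alpha<2$ and $a_n=(n\log n)^{1/2}$ if $\alpha=2$. Let $v:[0,1]\to\R^d$ be an aperiodic H\"older observable of mean zero whose values $\omega_i=v(x_i)$ span $\R^d$. Writing $v_n=\sum_{j<n}v\circ f^j$, the sequence $a_n^{-1}v_n$ has a stable limit with density $g$. The MLLT at $q\in\R^d$ asserts that
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}a_n^d\int\zeta_1\,\zeta_2\circ f^n\,\xi(v_n-qa_n)\,d\mu_X
=g(q)\int\zeta_1\,d\mu_X\int\zeta_2\,d\mu_X\int_{\R^d}\xi
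\end{equation}
for $\xi\in C_c(\R^d)$. Let $\kappa$ be the least number of the $\omega_i$ whose convex hull contains $0$, with $\kappa=\infty$ if there are no such vectors.

\begin{thm}\label{thm:intro}
Suppose in addition that $v$ is Lipschitz.
\begin{itemize}
\item[(a)] The limit~\eqref{eq:intro} holds for all $q$ and all continuous $\zeta_1,\zeta_2$ vanishing near $x_1,\dots,x_k$ if and only if $d<\kappa\alpha(\alpha+1)$.
\item[(b)] It holds for all $q$ and all continuous $\zeta_1,\zeta_2$ if and only if $d<\kappa\alpha(\alpha+1)-2\alpha$.
\item[(c)] In every dimension, it holds for the test functions in~(a) and all $q$ outside an explicit finite union of cones of dimension less than $d/2$.
\end{itemize}
\end{thm}

For $\omega_i$ in general position we have $\kappa\ge d+1$, so there is no restriction on $d$. In contrast, if the $\omega_i$ are the vectors $\pm e_1,\dots,\pm e_d$, then the conditions in (a) and (b) become $d<2\alpha(\alpha+1)$ and $d<2\alpha^2$. Part~(b) includes the ordinary local limit theorem, where $\zeta_1=\zeta_2=1$.
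\end{example}

The threshold has a simple source. An orbit can spend almost all of the time $n$ in $\kappa$ excursions whose displacements cancel. This prescribes their lengths up to a bounded error, so it has probability of order $n^{-\kappa(\alpha+1)}$, which competes with $a_n^{-d}$.

\begin{example}
Now let $v$ in Example~\ref{ex:Thaler} be only $C^\eta$. The conclusion of Theorem~\ref{thm:intro}(a) holds for every such $v$ with the given values $\omega_i$ if and only if
\[
d<\alpha\Big\{\kappa(\alpha+1)-(\kappa-1)\frac{(1-2(\alpha+1)\eta)_+}{1-\eta}\Big\}.
\]
The threshold drops for small $\eta$ because the sum along one excursion can then compensate for a change in the length of the next. General position still suffices for all $d$ and all $\eta$.
\end{example}

\begin{example}
The same thresholds apply to intermittent solenoids, semiflows and flows. We also allow the fixed points to have different exponents $1+1/\alpha_i$, with any $\alpha_i>1$, and we allow the $\omega_i$ to span a proper subspace. The normalisation is then a matrix, and the limit may have both stable and Gaussian components.
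\end{example}

\begin{rmk}
It is conjectured in~\cite[Section~4.3]{MPT} that a certain sufficient condition for the MLLT, numbered~(4.2) there, is typical. In their notation it asks, for some $c>0$, that $\mu(\min_{m\le t^\gamma}|(\omega\tau)_m|/\tau_m<c)=o(a_t^{-d})$. The left side is nondecreasing in $t$, and the orbits in Subsection~\ref{sec:orbits} make it positive as soon as $\kappa<\infty$. Hence the condition fails on an open set of observables. The conclusion that it was intended to give, namely that the MLLT is typical in every dimension, is true by Corollary~\ref{cor:typical}.
\end{rmk}

The problem is a multidimensional renewal theorem with drift. For independent steps, Berger~\cite[Section~3]{Berger19} proves such theorems under a dimension condition that corresponds to $d<\alpha^2$, or under a local bound that excludes steps concentrated along rays as ours are. The use of local tail bounds to control renewals with few steps goes back at least to Doney~\cite{Doney97}; see also~\cite{CD19}, and~\cite{Gouezel11} for dynamical systems. The principle that a decay exponent counts the atoms of the spectral measure needed to reach a target is known for tails of stable laws~\cite{PS20,Watanabe07}.

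Three limitations should be noted.
\begin{itemize}
\item[(i)] We use the local tail estimates available for intermittent maps. Our results therefore do not replace the abstract theorems of~\cite{MPT}, which assume only regular variation.
\item[(ii)] Contraction along stable leaves is exponential throughout, and observables are nonlattice.
\item[(iii)] At and above the threshold, we prove failure for every observable if $\eta>1/\min_i\alpha_i$. For smaller $\eta$ we prove failure for some observable with the given $\omega_i$.
\end{itemize}

Section~\ref{sec:results} contains the main theorems and Section~\ref{sec:prelim} describes the inducing scheme. Orbit segments with many returns produce the limit and are studied in Section~\ref{sec:many}. The main estimate, for segments with few returns, is in Section~\ref{sec:few}. The theorems are then proved in Sections~\ref{sec:proof} and~\ref{sec:q}.

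\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean that $|A|\le CB$ for a constant $C$, and $A\approx B$ means that $A\ll B\ll A$. The time $t$ is always large. A subscript $n$ or $m$ on an observable denotes a Birkhoff sum under the map acting on its domain. We write $\conv\omega_J$ and $\cone\omega_J$ for the sets of convex and of nonnegative combinations of $\{\omega_i:i\in J\}$.

\section{Statement of the results}\label{sec:results}

\subsection{Setting and hypotheses}

Let $X=[0,1]$ and let $f:X\to X$ satisfy:
\begin{description}
\item[(F1)] There is a finite partition into intervals such that each branch of $f$ extends to a $C^1$ diffeomorphism from the closed interval onto a union of closed partition intervals. The transition matrix is irreducible and aperiodic.
\item[(F2)] There are fixed points $x_1,\dots,x_k$, $k\ge1$, near which $f$ is $C^1$, with $f'(x_i)=1$. Away from these points, the extended branches are $C^2$ and $|f'|>1$. Moreover, $|f''(x)|\sim b_i|x-x_i|^{1/\alpha_i-1}$ as $x\to x_i$, where $b_i>0$ and $\alpha_i>1$.
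\end{description}
Let $\mu_X$ be the absolutely continuous invariant probability measure and set $\alpha_*=\min_i\alpha_i$.

Let $\D$ be a compact metric space and $\hX=X\times\D$. Define $T:\hX\to\hX$ by $T(x,y)=(fx,\tilde f(x,y))$, where $\tilde f$ is Lipschitz and is a uniform contraction in $y$. This includes the solenoids of~\cite[Section~8.2]{MPT}, and $T=f$ when $\D$ is a point. There is a unique $T$-invariant probability measure $\hat\mu$ over $\mu_X$, and a unique fixed point $\hx_i$ over $x_i$.

Fix $\eta\in(0,1]$. We treat two cases together.
\begin{itemize}
\item \emph{Discrete time.} Here $(M,\mu_M)=(\hX,\hat\mu)$, $T_t=T^t$, and $v:M\to\R^d$ is $C^\eta$. Set $r\equiv1$, $V=v$ and $\G=\R^d\times\Z$.
\item \emph{Continuous time.} Here $(T_t,M,\mu_M)$ is the suspension of $T$ under a $C^\eta$ roof $r:\hX\to(0,\infty)$, and $v$ is an $\R^d$-valued $C^\eta$ function on $\{(\hx,u):0\le u\le r(\hx)\}$. Set $V(\hx)=\int_0^{r(\hx)}v(\hx,u)\,du$ and $\G=\R^{d+1}$.
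\end{itemize}
Let $v_t$ be the Birkhoff sum or integral of $v$, and define
\[
\hPhi=(V,r),\qquad \omega_i=V(\hx_i),\qquad \tomega_i=\hPhi(\hx_i),\qquad \bar r=\int r\,d\hat\mu .
\]
We identify the dual group $\hG$ with $\R^d\times(-\pi,\pi]$ or $\R^{d+1}$, and write its elements as $\bs=(s,s_0)$.

For $1\le l\le d$, let $\gamma_l$ be the least $\gamma$ such that $\{\omega_i:\alpha_i\le\gamma\}$ has rank at least $l$, with $\gamma_l=\infty$ if there is none. Choose orthonormal coordinates in which the span of each such set has the form $\R^{l}\times\{0\}$. Let $a_t(\gamma)$ equal $t^{1/\gamma}$, $(t\log t)^{1/2}$ or $t^{1/2}$ according as $\gamma<2$, $\gamma=2$ or $\gamma>2$. Define
\[
A_t=\operatorname{diag}\big(a_t(\gamma_1),\dots,a_t(\gamma_d)\big),\qquad |A_t|=\det A_t,\qquad
\Delta=\sum_{l=1}^d\frac1{\min\{\gamma_l,2\}} .
\]
Thus $t^\Delta\ll|A_t|\ll t^\Delta(\log t)^{d/2}$.

\begin{defn}
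The observable $v$ is \emph{aperiodic} if $\phi\circ T=e^{i\bs\cdot\hPhi}\phi$ has no measurable solution $\phi:\hX\to\bbS^1$ with $\bs\in\hG\setminus\{0\}$. It is \emph{admissible} if it is aperiodic, has mean zero, and
\begin{equation}\label{eq:eta}
\eta>1/\alpha_*-1/\min\{\gamma_d,2\}.
\end{equation}
\end{defn}

This form of aperiodicity is implied by the one in~\cite{MPT}. Condition~\eqref{eq:eta} ensures that the $\omega_i$ determine the normalisation. It is automatic if $\eta\ge\frac12$. It is also automatic in the \emph{stable case}, by which we mean that all $\alpha_i$ equal some $\alpha\in(1,2]$ and the $\omega_i$ span $\R^d$. In that case $\Delta=d/\alpha$.

For admissible $v$, we shall see that $A_t^{-1}v_t$ converges in distribution to a law with a continuous density $g$. Given continuous $\zeta_1,\zeta_2$ on $M$ and $\xi\in C_c(\R^d)$, set
\[
\cI_t(z)=\int_M\zeta_1\,\zeta_2\circ T_t\,\xi(v_t-z)\,d\mu_M .
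\]
The \emph{full MLLT} holds at $q$ if, for all such test functions,
\begin{equation}\label{eq:MLLT}
\lim_{t\to\infty}|A_t|\,\cI_t(A_tq)=g(q)\int\zeta_1\,d\mu_M\int\zeta_2\,d\mu_M\int\xi .
\end{equation}
The \emph{restricted MLLT}, which is the version in~\cite{MPT}, requires~\eqref{eq:MLLT} only when $\zeta_1,\zeta_2$ vanish near the orbits of $\hx_1,\dots,\hx_k$.

\subsection{Main theorems}

An ordered tuple $J=(i_1,\dots,i_p)$ is \emph{cancelling} if $0\in\conv\omega_J$ and no proper subtuple has this property. By minimality, the vectors $\omega_{i_j}$ satisfy only one linear relation up to scaling, and its coefficients are positive. Hence the $\tomega_{i_j}$ are linearly independent, and
\begin{equation}\label{eq:pi}
(0,1)=\sum_{j=1}^p\pi_j\tomega_{i_j}\quad\text{with all $\pi_j>0$}.
\end{equation}
Set $\rho_1=0$ and
\[
\rho_j=\frac{\big(1-(2+\alpha_{i_{j-1}}+\alpha_{i_j})\eta\big)_+}{1-\eta}\in[0,1),\qquad 2\le j\le p,
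\]
with $\rho_j=0$ if $\eta=1$. Taking minima over cancelling tuples, with $\min\emptyset=\infty$, define
\[
\sigma=\min_J\Big\{\sum_{j=1}^p(1+\alpha_{i_j})-\sum_{j=2}^p\rho_j\Big\},\qquad
\sigma^*=\min_J\Big\{\sum_{j=1}^p(1+\alpha_{i_j})-2-\sum_{j=2}^{p-1}\rho_j\Big\}.
\]

\begin{thm}\label{thm:main}
Let $v$ be admissible.
\begin{itemize}
\item[(a)] If $\Delta<\sigma$, then the restricted MLLT holds, locally uniformly in $q\in\R^d$.
\item[(b)] If $\Delta\ge\sigma$ and $\eta>1/\alpha_*$, then it fails at $q=0$. Moreover, $\cI_t(0)\approx t^{-\sigma}$ for suitable test functions.
\item[(c)] If $\Delta\ge\sigma$, then whatever the value of $\eta$, it fails at $q=0$ for some admissible $C^\eta$ observable with the same $\omega_1,\dots,\omega_k$.
\end{itemize}
All three statements hold for the full MLLT with $\sigma^*$ in place of $\sigma$.
\end{thm}

\begin{cor}\label{cor:typical}
Let $v$ be admissible. If any $d$ or fewer of $\omega_1,\dots,\omega_k$ are linearly independent, or if all of them lie in an open half-space bounded by a hyperplane through $0$, then the full MLLT holds.
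\end{cor}

\begin{proof}
In the first case, cancelling tuples have $p\ge d+1$, so $\sigma^*\ge(d+1)\alpha_*>\Delta$. In the second case, $\sigma^*=\infty$.
\end{proof}

The second theorem locates the failure. For $q\in\R^d$, define
\[
d_c(q)=(1+\alpha)\min\big\{\alpha|J|+|J'|:\ 0\in\conv\omega_J,\ q\in\cone\omega_{J\cup J'}\big\},
\]
where $J,J'$ range over disjoint subsets of $\{1,\dots,k\}$.

\begin{thm}\label{thm:q}
In the stable case, let $v$ be admissible with $\eta>1/\alpha$. Then the restricted MLLT holds at $q$ if and only if $d<d_c(q)$.
\end{thm}

If $d\ge d_c(q)$, then $q$ lies in a cone generated by fewer than $d/2$ of the $\omega_i$. Hence Theorem~\ref{thm:intro} follows from Theorems~\ref{thm:main} and~\ref{thm:q}.

\section{Preliminaries on inducing}\label{sec:prelim}

\subsection{The first return map}

Add the $x_i$ to the endpoints of the partition, and regard the two sides of an interior $x_i$ as separate neutral points. This duplication does not alter $\Delta$, $\sigma$, $\sigma^*$ or $d_c$. After refining the partition by pulling back, the interval $U_i$ at $x_i$ satisfies $fU_i=U_i\cup I_i$ with $I_i\subset Y=X\setminus\bigcup_jU_j$. We ignore the countably many orbits that meet an endpoint. Write $f_i=f|_{U_i}$ and $I_{i,n}=f_i^{-n}I_i$ for $n\ge1$.

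Let $F=f^R:Y\to Y$ be the first return map, let $\mu$ be the normalised restriction of $\mu_X$, and put $\bar R=\int R\,d\mu$ and $Y_i=Y\cap f^{-1}U_i$. The \emph{letters} are the nonempty sets $Z\cap f^{-1}Z'$ and $Z\cap f^{-1}I_{i,n}$, where $Z,Z'\subset Y$ are partition intervals. A letter of the second kind has $R=n+1$ and image $I_i$. Changing $n$ therefore does not affect which letters can precede or follow it.

A \emph{word} $w$ is an allowed string of $|w|$ letters. Its \emph{duration} is the sum of $R$ over its letters. We write $\mu(w)$ for the measure of its cylinder and $y\mapsto wy$ for the corresponding inverse branch.

We use the following standard facts~\cite{AD01,Thaler80,Young99}. The map $F$ is ergodic and Gibbs-Markov, and the density of $\mu$ is bounded above and below. The transfer operator satisfies $\cL^m\phi(y)=\sum_{|w|=m}p_w(y)\phi(wy)$, where $p_w\approx\mu(w)$ on the domain of the branch, and $p_w$ has Lipschitz constant $O(\mu(w))$ on partition intervals. In particular, $\mu(ww')\ll\mu(w)\mu(w')$. Furthermore,
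\begin{gather}
|x-x_i|\approx n^{-\alpha_i}\ \text{ on } I_{i,n},\qquad (f_i^{-n})'\approx n^{-1-\alpha_i}\ \text{ on } I_i,\label{eq:geom}\\
\mu(Y\cap f^{-1}I_{i,n})\sim c_in^{-1-\alpha_i},\qquad \mu_X(f_i^{-n}B)\approx n^{-\alpha_i}\mu(B)\ \text{ for } B\subset I_i,\label{eq:tails}
\end{gather}
where $c_i>0$.

Let $\sep(x,x')$ be the number of visits that the orbits of $x,x'\in X$ make to $Y$ before they first lie in different partition intervals. Set $d_\theta=\theta^{\sep}$. Since $\inf_Y|f'|>1$, we have $|x-x'|^\eta\le d_\theta(x,x')$ for $\theta<1$ close enough to $1$.

\begin{lemma}\label{lem:Phi}
We can write $\hPhi=\Phi+\chi-\chi\circ T$, where $\Phi:X\to\G$ and $\chi:\hX\to\G$ are bounded and almost everywhere continuous, and $\chi$ is uniformly H\"older along fibres. For $\theta$ close to $1$, the following hold.
\begin{itemize}
\item[(a)] If $x,x'$ lie in the same $n$-cylinder of $f$, then
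\[
|\Phi_n(x)-\Phi_n(x')|\ll d_\theta(f^nx,f^nx')+\sum_{l<n}|f^lx-f^lx'|^\eta .
\]
\item[(b)] If $x\in I_{i,n}$ and $u\le n$, then $|\Phi_u(x)-u\tomega_i|\ll\sum_{l=1}^ul^{-\alpha_i\eta}$.
\item[(c)] If $y,y'\in Y$ lie in the domain of an inverse branch $h$ of $f^n$, then $|\Phi_n(hy)-\Phi_n(hy')|\ll n\,d_\theta(y,y')$. The factor $n$ can be omitted if $\eta>1/\alpha_*$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Sinai's construction~\cite{Sinai72}. Fix $o\in\D$ and set
\[
\chi(x,y)=\sum_{j\ge0}\big\{\hPhi(T^j(x,y))-\hPhi(T^j(x,o))\big\}.
\]
Then $\Phi=\hPhi-\chi+\chi\circ T$ depends only on $x$, and $\Phi_n(x)=\hPhi_n(x,o)+\chi(T^n(x,o))$.

If $x,x'$ share an $n$-cylinder, then $|f^lx-f^lx'|$ is nondecreasing for $l\le n$. Contraction of fibres then gives $\dist(T^l(x,y),T^l(x',y))\ll|f^lx-f^lx'|$. Splitting the series for $\chi$ at $j=\frac12\sep(x,x')$, we obtain
$|\chi(x,y)-\chi(x',y')|\ll d_\theta(x,x')+\dist(y,y')^\eta$. This proves the regularity claims and~(a).

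For~(b), compare with the orbit of $\hx_i$ in the same way and use~\eqref{eq:geom}. The first part of~(c) follows from~(a). For the second part, \eqref{eq:geom} shows that an excursion contributes to the sum in~(a) at most a constant times the $\eta$'th power of the distance at its end. These distances decrease geometrically as we move backwards.
\end{proof}

Define $\Psi=(W,\tau)=\Phi_R:Y\to\G$. Then $|\Psi|\ll R$ and $\int\Psi\,d\mu=(0,\btau)$, where $\btau=\bar R\bar r$.

\subsection{Renewal sums}

Let $m_n(x)=\#\{0\le l\le n:f^lx\in Y\}-1$. For a weight $\varphi:\R\to[0,\infty)$ and $H\in C_c(\hX\times\hX\times\G)$, define
\[
\nu^\varphi_{t,z}(H)=\sum_{n\ge0}\int\varphi(m_n/t)\,H\big(\hx,T^n\hx,\hPhi_n(\hx)-(z,t)\big)\,d\hat\mu(\hx).
\]
Let $\int H$ denote the integral against $\hat\mu\times\hat\mu\times{\rm Haar}$, where Haar measure is built from Lebesgue and counting measures. Given $\zeta_1,\zeta_2,\xi$, there is such an $H$ with
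\begin{equation}\label{eq:H}
\cI_t(z)=\bar r^{-1}\nu^1_{t,z}(H),\qquad \int H=\bar r^2\int\zeta_1\,d\mu_M\int\zeta_2\,d\mu_M\int\xi .
\end{equation}
In discrete time, take $H(\hx,\hx',z',t')=\zeta_1(\hx)\zeta_2(\hx')\xi(z')1_{\{t'=0\}}$. In continuous time, $n$ is the lap number, and $H(\hx,\hx',z',t')$ equals
\[
\int_0^{r(\hx)}1_{\{0\le u-t'<r(\hx')\}}\,\zeta_1(\hx,u)\,\zeta_2(\hx',u-t')\,
\xi\Big(z'-\int_0^uv(\hx,\cdot)+\int_0^{u-t'}v(\hx',\cdot)\Big)\,du .
\]

\section{Orbit segments with many returns}\label{sec:many}

In this section, $v$ is admissible and $\varphi\in C_c^\infty((0,\infty))$ is nonnegative. We evaluate $\nu^\varphi_{t,z}$ by the spectral method, as in~\cite{AD01,MPT}, but we sum over the number of returns before inverting the Fourier transform. As a result, the joint limit law of $(W,\tau)$ is allowed to be degenerate.

\subsection{Twisted transfer operators}

Fix $0<\eps_0<\min\{1,\alpha_*-1\}$ and replace $\theta$ by $\theta^{\eps_0}$. Let $|\phi|_\theta$ be the largest $d_\theta$-Lipschitz constant of $\phi$ on a partition interval in $Y$. Let $\cB$ be the Banach space with norm $\|\phi\|=|\phi|_\infty+|\phi|_\theta$. Following~\cite[Appendix~B]{MPT}, we combine $|e^{ix}-1|\le2|x|^{\eps_0}$ with Lemma~\ref{lem:Phi}(c) to get
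\begin{equation}\label{eq:interp}
|e^{i\bs\cdot\Phi_n\circ h}|_\theta\ll(|\bs|n)^{\eps_0}
\end{equation}
for inverse branches $h$ of $f^n$. Define $\cL_\bs\phi=\cL(e^{i\bs\cdot\Psi}\phi)$.

\begin{lemma}\label{lem:L}
The family $\cL_\bs:\cB\to\cB$ is $C^1$. Locally uniformly in $\bs$,
\begin{equation}\label{eq:DF}
\|\cL_\bs^m\phi\|\ll\theta^m|\phi|_\theta+|\phi|_\infty,\qquad
\|\cL_\bs^{2m}\phi\|\ll\theta^m\|\phi\|+|\phi|_1 .
\end{equation}
Also, $1$ is a simple isolated eigenvalue of $\cL_0$, and $I-\cL_\bs$ is invertible for $\bs\in\hG\setminus\{0\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:interp}, the term of $\cL_\bs$ coming from a letter $b$ has norm $O(\mu(b)R(b)^{1+\eps_0})$, and so does its derivative. These bounds are summable, so $\cL_\bs$ is $C^1$. Since $\cL1=1$, we also get $|\cL_\bs\phi|_\theta\le\theta|\phi|_\theta+C|\phi|_\infty$ and $|\cL_\bs\phi|_\infty\le|\phi|_\infty$. Iterating gives the first estimate in~\eqref{eq:DF}. The second follows because $|\cL^m_\bs\phi|\le\cL^m|\phi|\ll\theta^m|\phi|_\theta+|\phi|_1$.

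The unit ball of $\cB$ is compact in $L^1$, so the essential spectral radius is less than $1$ by~\cite{Hennion93}. The claim about $\cL_0$ follows from ergodicity. Suppose that $\cL_\bs\phi=\phi\neq0$. Expanding the square shows that $|\phi\circ F-e^{i\bs\cdot\Psi}\phi|_2=0$, so $|\phi|$ is constant. Extend $\phi$ to $X$ by $\phi=e^{-i\bs\cdot\Phi_n}\phi\circ f^n$, where $n$ is the first entrance time to $Y$. Then a multiple of $\phi e^{-i\bs\cdot\chi}$ solves the equation in the definition of aperiodicity, and hence $\bs=0$.
\end{proof}

For small $\bs$, let $\lambda(\bs)$ be the eigenvalue of $\cL_\bs$ near $1$, with spectral projection $P_\bs$. Put $B_t=\operatorname{diag}(A_t,t)$.

\begin{lemma}\label{lem:lambda}
We have $t\{\lambda(B_t^{-1}\bs)-1\}\to is_0\btau-\psi(s)$ locally uniformly in $\bs\in\R^{d+1}$, where $e^{-\psi}$ is an infinitely divisible characteristic function. Moreover, $\operatorname{Re}\psi(s)>0$ for $s\ne0$, and $\operatorname{Re}\psi(s)\gg|s|$ for $|s|\ge1$.
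\end{lemma}

\begin{proof}
We use Gordin's decomposition~\cite{Gordin69}. Solve $(I-\cL)\phi=\cL\Psi-(0,\btau)$ in $\cB^{d+1}$ and put $\Psi'=(W',\tau')=\Psi+\phi-\phi\circ F$. Then
\begin{equation}\label{eq:mart}
\cL\Psi'=(0,\btau),\qquad \Psi'_m=\Psi_m+O(1).
\end{equation}
Twisting by $\Psi'$ gives a $C^1$ family conjugate to $\cL_\bs$. Let $\phi_\bs$ be its eigenfunction for $\lambda(\bs)$ with integral $1$. Differentiating the eigenvalue equation at $0$ and using~\eqref{eq:mart} gives $\phi_\bs=1+o(|\bs|)$. Hence
\[
\lambda(\bs)=\int e^{i\bs\cdot\Psi'}d\mu+\int(e^{i\bs\cdot\Psi'}-1)(\phi_\bs-1)\,d\mu=\int e^{i\bs\cdot\Psi'}d\mu+o(|\bs|^2).
\]
Let $\Xi(x)=e^{ix}-1-ix$. Since $\|B_t^{-1}\|^2\ll1/t$, it remains to find the limit of $t\int\Xi(B_t^{-1}\bs\cdot\Psi')\,d\mu$.

By Lemma~\ref{lem:Phi}(b) and~\eqref{eq:eta}, $W'-\sum_i\omega_iR1_{Y_i}\in L^\beta$ for some $\beta>\min\{\gamma_d,2\}$. Also, the $l$'th coordinate of $\omega_i$ vanishes if $\gamma_l>\alpha_i$. Let $\omega_i'$ be the projection of $\omega_i$ to the coordinates with $\gamma_l=\alpha_i$, and let $s'$ be the projection of $s$ to those with $\gamma_l>2$. Then $s'\cdot W'\in L^2$, and $B_t^{-1}\bs\cdot\Psi'=Z_1+Z_2+Z_3$, where
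\[
Z_1=\sum_{\alpha_i\le2}\frac{s\cdot\omega_i'}{a_t(\alpha_i)}R1_{Y_i},\qquad Z_2=t^{-1/2}s'\cdot W'.
\]
The remainder $Z_3$ is a linear combination, with bounded coefficients, of terms $Z/a_t(\gamma)$ with $1\le\gamma\le2$ and $Z\in L^\beta$ for some $\beta>\gamma$. It follows that
\[
t\int\min\{Z_1^2,1\}\,d\mu\ll1,\qquad t\int Z_2^2\,d\mu\ll1,\qquad t\int\min\{Z_3^2,|Z_3|\}\,d\mu\to0 .
\]
Now $\Xi(x+y)-\Xi(x)-\Xi(y)=(e^{ix}-1)(e^{iy}-1)$, so $Z_3$ is negligible by Cauchy-Schwarz. The cross term between $Z_1$ and $Z_2$ is negligible too. Indeed, its contribution from $\{R\le K\}$ tends to zero for each $K$, and its contribution from $\{R>K\}$ is $O(|s'\cdot W'1_{\{R>K\}}|_2)$. Evaluating the two remaining terms with the help of~\eqref{eq:tails} gives
\[
\psi(s)=\frac12\int(s'\cdot W')^2d\mu+\sum_{\alpha_i=2}\frac{c_i}4(s\cdot\omega_i')^2-\sum_{\alpha_i<2}c_i\int_0^\infty\Xi(u\,s\cdot\omega_i')\frac{du}{u^{1+\alpha_i}} .
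\]
The real part of each term is nonnegative and homogeneous of degree greater than $1$. The $\omega_i'$ with $\alpha_i\le2$ span the coordinates with $\gamma_l\le2$. Finally, if $s'\cdot W'=0$ almost everywhere, then $1$ is an eigenvalue of $\cL_{(s',0)}$, so $s'=0$. This proves the claims about $\operatorname{Re}\psi$.
\end{proof}

Define the continuous probability density $g(q)=(2\pi)^{-d}\int e^{-is\cdot q-\psi(s)/\btau}\,ds$.

\subsection{Smoothed renewal sums}

\begin{lemma}\label{lem:S}
Let $S_t(\bs)=\sum_m\varphi(m/t)\cL_\bs^m$. Then $\|S_t(\bs)\|\ll t(1+|B_t\bs|)^{-(d+2)}$ on bounded subsets of $\hG$. For each $\bs\in\R^{d+1}$,
\[
\lim_{t\to\infty}t^{-1}S_t(B_t^{-1}\bs)=\int\varphi(u)e^{u(is_0\btau-\psi(s))}\,du\;P_0 .
\]
\end{lemma}

\begin{proof}
The powers of $\cL_\bs$ are bounded. Summing by parts $j$ times gives $\|(I-\cL_\bs)^jS_t(\bs)\|\ll t^{1-j}$ for $j\ge0$. For the first claim, it therefore suffices to show that $\|(I-\cL_\bs)^{-1}\|\ll t/|B_t\bs|$ whenever $|B_t\bs|\ge1$. Away from $0$ this is clear, as $|B_t\bs|\ll t$. For small $\bs$, choose $t'\le t$ with $|B_{t'}\bs|=1$. Then $t'$ is large, and the limit in Lemma~\ref{lem:lambda} does not vanish on the unit sphere. Hence
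\[
\|(I-\cL_\bs)^{-1}\|\ll|1-\lambda(\bs)|^{-1}\ll t',\qquad |B_t\bs|\le\|B_tB_{t'}^{-1}\|\ll t/t',
\]
as required. Next, the case $j=1$ shows that $S_t(\bs)(I-P_\bs)$ is bounded for small $\bs$. The second claim follows from Lemma~\ref{lem:lambda} and convergence of Riemann sums.
\end{proof}

\begin{cor}\label{cor:conc}
Fix $K>0$. For all $N\ge4$ and $G:Y\to\R^{d+1}$,
\[
\sum_{N\le m\le4N}\cL^m1_{\{|G+\Psi_m|\le K\}}\ll|A_N|^{-1}\big(1+\theta^{N/2}|G|_\theta\big).
\]
\end{cor}

\begin{proof}
Bound the indicator of the ball of radius $K$ by a function whose Fourier transform is bounded and supported in the unit ball. Take $\varphi\ge1_{[1/4,4]}$ and $m_0=\lceil N/2\rceil$. The sum is then at most a constant times
$\int_{|\bs|\le1}\|S_N(\bs)\|\,\|\cL_\bs^{m_0}e^{i\bs\cdot G}\|\,d\bs$.
Now apply~\eqref{eq:DF} and Lemma~\ref{lem:S}, noting that $\det B_N=N|A_N|$.
\end{proof}

\begin{prop}\label{prop:many}
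If $t\to\infty$ and $A_t^{-1}z\to q$, then
\[
|A_t|\,\nu^\varphi_{t,z}(H)\to\bar r^{-1}\varphi(1/\btau)\,g(q)\int H\qquad\text{for all $H\in C_c(\hX\times\hX\times\G)$}.
\]
\end{prop}

\begin{proof}
We first prove this with $(f,\mu_X,\Phi)$ in place of $(T,\hat\mu,\hPhi)$. Take $H=\zeta_1\otimes\zeta_2\otimes\xi$, where $\zeta_1,\zeta_2\ge0$ are Lipschitz and $\xi(\cdot)=\int_\hG\hat\xi(\bs)e^{i\bs\cdot(\cdot)}d\bs$ is integrable with $\hat\xi\in C_c(\hG)$. Set
\[
\zeta_{1,\bs}=\cL\Big(\sum_{j=1}^R\zeta_1\circ f^j\,e^{i\bs\cdot\Phi_{R-j}\circ f^j}\Big),\qquad
\zeta_{2,\bs}=\sum_{u=0}^{R-1}\zeta_2\circ f^u\,e^{i\bs\cdot\Phi_u}.
\]
These depend continuously on $\bs$, in $\cB$ (by~\eqref{eq:interp}) and in $L^1$ respectively. Kac's formula reads $\int\zeta\,d\mu_X=\bar R^{-1}\int_Y\sum_{j=1}^R\zeta\circ f^j\,d\mu$. Splitting each orbit segment at its first and last visits to $Y$ therefore gives
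\[
\nu^\varphi_{t,z}(H)=\bar R^{-1}\int_\hG\hat\xi(\bs)e^{-i\bs\cdot(z,t)}\int_Y\zeta_{2,\bs}\,S_t(\bs)\zeta_{1,\bs}\,d\mu\,d\bs .
\]
Replace $\bs$ by $B_t^{-1}\bs$. By Lemma~\ref{lem:S} and dominated convergence, $|A_t|\nu^\varphi_{t,z}(H)$ tends to
\[
\bar R\,\hat\xi(0)\int\zeta_1\,d\mu_X\int\zeta_2\,d\mu_X\iint e^{-is\cdot q-is_0}\int\varphi(u)e^{u(is_0\btau-\psi(s))}\,du\,ds_0\,ds .
\]
By Fourier inversion, the triple integral is $(2\pi)^{d+1}\btau^{-1}\varphi(1/\btau)g(q)$. Since $(2\pi)^{d+1}\hat\xi(0)=\int\xi$, this is the required limit. The measures are positive, so the usual argument~\cite[Theorem~10.7]{Breiman} extends it to $\xi\in C_c(\G)$, and vague convergence follows. In particular, the limit holds for all bounded, compactly supported, almost everywhere continuous $H$ on $X\times X\times\G$.

To pass to $T$, fix $j$ and use invariance to substitute $T^j\hx$ for $\hx$ in the definition of $\nu^\varphi_{t,z}$. We have $m_n\circ f^j=m_n+O(j)$ and
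\[
\hPhi_n(T^j\hx)=\Phi_n(x)+\Phi_j(f^nx)-\Phi_j(x)+\chi(T^j\hx)-\chi(T^{n+j}\hx).
\]
Let $\iota x=T^j(x,o)$. Replace $T^j\hx$ and $T^{n+j}\hx$ by $\iota x$ and $\iota f^nx$, which lie in the same fibres and are exponentially close to them. Also replace $m_n\circ f^j$ by $m_n$. The error is at most $\eps_j+O(j/t)$ times a renewal sum for $f$ whose weight and test function do not depend on $j$, where $\eps_j\to0$. What remains is the renewal sum for $f$ with test function
\[
H_j(x,x',\cdot)=H\big(\iota x,\iota x',\,\cdot+\Phi_j(x')-\Phi_j(x)+\chi(\iota x)-\chi(\iota x')\big).
\]
By translation invariance of Haar measure, $\int H_j\to\int H$. Let $t\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{rmk}
Take $\zeta_1=\zeta_2=1$ and $\xi\ge0$ with $\int\xi=1$. Then $q\mapsto|A_t|\cI_t(A_tq)$ is a probability density whose lower limit is at least $g$, by Proposition~\ref{prop:many}. Hence it converges to $g$ in $L^1$, and $g$ is the density of the limit law of $A_t^{-1}v_t$.
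\end{rmk}

\section{Orbit segments with few returns}\label{sec:few}

In this section, we estimate
\begin{align*}
E(t,z)&=\sum_{m\le\delta t}\mu\big(|\Psi_m-(z,t)|\le K\big),\\
E^*(t,z)&=\sum_{n\ge0}\mu_X\big(m_n\le\delta t,\ |\Phi_n-(z,t)|\le K\big).
\end{align*}
Set $\ell=0$ if $\eta>1/\alpha_*$. Otherwise, let $\ell=O(\log t)$ be the least integer with $t\theta^\ell\le1$.

\begin{prop}\label{prop:few}
Let $v$ be admissible. There exist $\delta\in(0,1/\btau)$ and $c,C>0$ such that for each $K\ge1$, uniformly in $|z|\le\delta t$,
\[
E(t,z)\ll(1+\ell)^C(t^{-\sigma}+t^{-\Delta-c}),\qquad E^*(t,z)\ll(1+\ell)^C(t^{-\sigma^*}+t^{-\Delta-c}).
\]
\end{prop}

The proof occupies the next three subsections.

\subsection{Finding a cancelling tuple}\label{sec:mark}

Every segment counted by $E$ or $E^*$ consists of $\approx t$ iterates of $f$. Suppose that such a segment never visits $Y$. Then it stays in one $U_i$, and for small $\delta$, Lemma~\ref{lem:Phi}(b) forces $\omega_i=0$. Each starting point contributes to boundedly many $n$, so by~\eqref{eq:tails} these segments contribute $O(t^{1-\alpha_i})=O(t^{-\sigma^*})$.

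Any other segment runs from $f_i^{-n_0}(wy)$ to $f^uy$, where $y\in Y$ and $0\le u<R(y)$. We call it a \emph{path}. Its \emph{pieces} are the \emph{head}, of duration $n_0\ge0$, the letters of $w$, and the \emph{tail}, of duration $u$. Give the path the weight
\[
(1+n_0)^{-\alpha_i}\mu(w)\,d\mu(y),
\]
and let $\Gamma$ be the sum of $\Phi$ along it. The path \emph{contributes} if $|w|\le\delta t$ and $|\Gamma-(z,t)|\le K$. By~\eqref{eq:tails}, it suffices to bound the total weight of the contributing paths. For $E$, the head and tail are empty. The total weights of all heads and of all tails are finite.

\begin{lemma}\label{lem:mark}
If $\delta$ is small enough, then there is $\eps>0$ with the following property. Apart from a set of weight $O(t^{-\Delta-1})$, each contributing path contains pieces of duration greater than $\eps t$ whose neutral points, in order of time, form a cancelling tuple.
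\end{lemma}

\begin{proof}
We use truncated exponential moments, as in~\cite{FN71}. Let $R'=R1_{\{R\le\eps t\}}$ and $\beta=Pt^{-1}\log t$, where $\eps<\delta$ and $\eps P<\alpha_*-1$. Since $\cL1=1$ and $R'$ is constant on letters,
\[
\cL e^{\beta R'}\le1+C\int(e^{\beta R'}-1)\,d\mu\le1+C\big\{2\beta\bar R+t^{\eps P}\mu(R>1/\beta)\big\}\le e^{C_0\beta}
\]
for large $t$, where $C_0$ depends only on $f$. Thus $\int e^{\beta R'_m}d\mu\le e^{C_0\beta m}$, and
$\mu(R'_m\ge2C_0\delta t)\le t^{-C_0\delta P}$ for $m\le\delta t$. Given $\delta$, take $P$ large and then $\eps$ small. We may then discard the paths with $R'_m\ge2C_0\delta t$.

On a remaining path, the pieces of duration at most $\eps t$ contribute $O(\delta t)$ to $\Gamma$. There are boundedly many other pieces. By Lemma~\ref{lem:Phi}(b), their durations $n_j$ satisfy $\sum n_j\tomega_{i_j}=(0,t)+O(\delta t)$, with a constant independent of $\delta$. Hence the convex hull of the $\omega_{i_j}$ is within $O(\delta)$ of $0$. There are finitely many possible hulls, so for small $\delta$ it contains $0$. Now pass to a minimal subfamily.
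\end{proof}

We call the selected pieces \emph{marked}. There are finitely many choices for the tuple $(i_1,\dots,i_p)$, for whether the head and tail are marked, and for the partition intervals containing the marked letters. Fix these choices. The marked letters cut $w$ into possibly empty words, called \emph{gaps}.

\subsection{Counting the marked durations}

Freeze all the data of a path, including $y$, except for the durations $n=(n_1,\dots,n_p)\in[\eps t,Ct]^p$ of the marked pieces. Assume that the frozen pieces have total duration $O(t)$. If the $j$'th marked piece is a letter, let $D_j$ be one plus the duration of the last $\ell$ letters of the preceding gap, or of the whole gap if it is shorter. Define
\[
\Lambda_j=\begin{cases}
1&\text{if the $j$'th marked piece is the head or the tail},\\
D_1+n_0&\text{if it is a letter and $j=1$},\\
D_j+t^{\rho_j}&\text{if it is a letter and $j\ge2$}.
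\end{cases}
\]

\begin{lemma}\label{lem:count}
The number of $n$ for which $\Gamma(n)$ lies in a given ball of radius $\varrho\ge1$ is $O\big(\prod_{j=1}^p\min\{t,\varrho+\Lambda_j\}\big)$.
\end{lemma}

\begin{proof}
Increase one duration $n_j$ by $e\ge1$. We claim that for every $c>0$, the change in $\Gamma$ differs from $e\tomega_{i_j}$ by at most $ce+C_c\Lambda_j$.

The later part of the path is unchanged. By Lemma~\ref{lem:Phi}(b), the sum over the piece itself changes by $e\tomega_{i_j}$, up to an error $ce+C_c$. The earlier part changes only if the piece is a letter. If $\eta>1/\alpha_*$, then the sum over the earlier part changes by $O(1)$, by Lemma~\ref{lem:Phi}(c).

So suppose that the piece is a letter and $\eta\le1/\alpha_*<1$. By~\eqref{eq:geom}, its starting point moves by $\varkappa\ll e\,t^{-1-\alpha_{i_j}}$. We apply Lemma~\ref{lem:Phi}(a) to the earlier part, noting that distances do not increase as we move backwards. The last $\ell$ letters of the gap contribute at most $D_j\varkappa^\eta\ll e^\eta D_j^{1-\eta}$, since $D_j\ll t$. If the gap has at least $\ell$ letters, then everything before those contributes $O(t\theta^\ell)=O(1)$. If the gap is shorter and $j=1$, then the head contributes at most $n_0\varkappa^\eta\ll e^\eta n_0^{1-\eta}$. If the gap is shorter and $j\ge2$, then by~\eqref{eq:geom} the previous marked piece and everything before it contribute at most a constant times
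\[
\varkappa^\eta\sum_{1\le l\ll t}\min\{l,\eps t\}^{-(1+\alpha_{i_{j-1}})\eta}\ll e^\eta\,t^{\rho_j(1-\eta)} .
\]
In each case the total is $O(e^\eta\Lambda_j^{1-\eta})$, and Young's inequality proves the claim.

Change the coordinates one at a time. Since the $\tomega_{i_j}$ are linearly independent, taking $c$ small gives
\[
|n-n'|\ll|\Gamma(n)-\Gamma(n')|+\max\{\Lambda_j:n_j\ne n_j'\}.
\]
Now choose the coordinates of $n$ in decreasing order of $\Lambda_j$. Given the previous choices, there are $O(\varrho+\Lambda_j)$ possibilities for $n_j$, and trivially there are $O(t)$.
\end{proof}

\subsection{Summing over the gaps}\label{sec:gaps}

Fix $0<\eps_1<\frac12(\alpha_*-1)$. The \emph{scale} of a marked path is the least $N\in\{2,4,8,\dots\}$ such that every gap has at most $N$ letters. Thus $N\ll t$. Set
\[
Q_j=N\,t^{-1-\alpha_{i_j}}\big(N^{1+\eps_1}+t^{\rho_j}\big),
\]
except that when estimating $E^*$, we set $Q_j=N^{1+\eps_1}t^{-\alpha_{i_j}}$ for $j\in\{1,p\}$.

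\begin{lemma}\label{lem:scale}
The contributing marked paths of scale $N$ have total weight
$O\big((1+\ell)^CN^{-\Delta}\prod_{j=1}^pQ_j\big)$.
\end{lemma}

\begin{proof}
Up to a constant, the weight of a path is bounded by the product of the weights of its head, tail, gaps and marked letters. A marked letter has weight $O(t^{-1-\alpha_{i_j}})$. A marked head of given duration has weight $O(t^{-\alpha_{i_j}})$, and so does the set of $y$ that allow a marked tail. Each $D_j$ depends on its own gap, and by invariance of $\mu$,
\begin{equation}\label{eq:gap}
\sum_{|w|\le N}\mu(w)D_j(w)\ll N(1+\ell).
\end{equation}

Single out a longest gap. The number of other gaps equals the number of marked letters, so we can assign one factor~\eqref{eq:gap} to each marked letter. Suppose that we count the marked durations by Lemma~\ref{lem:count} with $\varrho\ll N^{1+\eps_1}$. In the case of $E^*$, use the bound $t$ there for a marked letter with $j\in\{1,p\}$. Then everything except the longest gap gives the factor
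\begin{equation}\label{eq:rest}
O\Big((1+\ell)^p\prod_{j=1}^p Q_j\Big).
\end{equation}
It remains to justify this choice of $\varrho$, and to show that the longest gap, with its factor $D_j$ if it has one, gives $O((1+\ell)^CN^{-\Delta})$.

Fix an integer $L>(\Delta+1)/\eps_1$. If $N\le64L(1+\ell)$, take $\varrho=K$ and use~\eqref{eq:gap}.

Otherwise, the longest gap can be written in $\gg N^L$ ways as $w_1\cdots w_Lw'$, where each \emph{block} $w_l$ has between $N/8L$ and $N/4L$ letters. Hence we may sum over $w_1,\dots,w_L,w'$ separately and divide by $N^L$. Since $|w'|\ge N/4\ge\ell$, no $D_j$ depends on the blocks. The sum over $w'$ gives $O(N(1+\ell))$, and an unrestricted sum over one block gives $O(N)$.

Call a block \emph{good} if its duration is at most $N^{1+\eps_1}$. By Markov's inequality, the other blocks have total weight $O(N^{1-\eps_1})$. If no block is good, take $\varrho=K$. The longest gap then gives $O((1+\ell)N^{1-\eps_1L})$, which is enough.

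Finally, suppose that $w_l$ is good. Write $w_l=w^-w^+$ with $|w^-|=\ell$, and freeze everything except $w^+$ and $n$. Exchange $w^+$ for another word such that $w^-w^+$ is good. The sum over the later part of the path is unchanged, and the sum over the block changes by $O(N^{1+\eps_1})$. The sum over the earlier part changes by $O(1)$, by Lemma~\ref{lem:Phi}(c) and the choice of $\ell$. So if we fix one $w_0^+$ that occurs in a contributing pair, then every contributing pair $(w^+,n)$ satisfies
\[
|\Gamma(w_0^+,n)-(z,t)|\ll N^{1+\eps_1}.
\]
Thus Lemma~\ref{lem:count}, with $\varrho\approx N^{1+\eps_1}$, counts all the $n$ that can occur.

For each such $n$, we have $\Gamma-(z,t)=(G+\Psi_{|w^+|})(w^+y^+)$. Here $y^+$ is the frozen endpoint of the block, and $G$ is a constant plus the sum of $\Phi$ along the inverse branch that precedes $w^+$. Extend $G$ by zero to the other partition intervals. By Lemma~\ref{lem:Phi}(c), $\theta^\ell|G|_\theta\ll1$. Moreover, $|w^+|\in[N',4N']$, where $N'=N/16L\ge4(1+\ell)$. Corollary~\ref{cor:conc}, evaluated at $y^+$, shows that the contributing $w^+$ have total weight $O(N^{-\Delta})$. The sum over $w^-$ gives $1$. Altogether the longest gap gives
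\[
O\big(N^{-L}\cdot N^{L-1}\cdot N(1+\ell)\cdot N^{-\Delta}\big)=O\big((1+\ell)N^{-\Delta}\big),
\]
and multiplying by~\eqref{eq:rest} completes the proof.
\end{proof}

\begin{pfof}{Proposition~\ref{prop:few}}
The quantity $N^{-\Delta}\prod_jQ_j$ is a sum of boundedly many monomials in $N$. Its sum over dyadic $N\ll t$ is therefore at most a constant times its value at $N=1$ plus $t^{\eps_1}$ times its value at $N=t$. The first value is $O(t^{-\sigma})$ for $E$ and $O(t^{-\sigma^*})$ for $E^*$. The second is $O(t^{-\Delta}\prod_jt^{1+\eps_1-\alpha_{i_j}})$. The result follows with $c=\min\{1,\alpha_*-1-2\eps_1\}$.
\end{pfof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Below the threshold}

Choose $\varphi\in C_c^\infty((0,\infty))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\delta/2,2/\inf r]$. This interval contains $1/\btau$. With $H$ as in~\eqref{eq:H}, write
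\begin{equation}\label{eq:split}
\cI_t(z)=\bar r^{-1}\nu^\varphi_{t,z}(H)+\bar r^{-1}\nu^{1-\varphi}_{t,z}(H).
\end{equation}
By Proposition~\ref{prop:many}, the first term alone satisfies~\eqref{eq:MLLT}, locally uniformly in $q$. In the second term, $m_n\le n\le(t+O(1))/\inf r$, so only $m_n\le\delta t/2$ occurs. Hence this term is $O(E^*(t,z))$ for a suitable $K$.

For restricted test functions, the second term is $O(E(t,z))$. To see this, substitute $T^j\hx$ for $\hx$, with $j$ large and fixed. By contraction of fibres, the integrand then vanishes if $x$ or $f^nx$ is close to a neutral fixed point. So both ends of the segment reach $Y$ in a bounded number of steps. Moving them forward to these visits changes $\Phi_n$ and $m_n$ by $O(1)$, and has bounded multiplicity.

Part~(a) now follows from Proposition~\ref{prop:few}. So does the upper bound in~(b), since $\ell=0$ there.

\subsection{Cancelling orbits}\label{sec:orbits}

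Suppose that $\Delta\ge\sigma$. Let $(i_1,\dots,i_p)$ attain the minimum defining $\sigma$, and put $n_j^0=\lfloor\pi_jt\rfloor$ with $\pi_j$ as in~\eqref{eq:pi}. By irreducibility, there are inverse branches $h_j$ of iterates of $f$ with $h_1U_{i_1}\subset Y$ and $h_jU_{i_j}\subset I_{i_{j-1}}$ for $j\ge2$. Let $y_p$ range over a fixed subinterval of $I_{i_p}$, and define
\[
y_{j-1}=h_jf_{i_j}^{-n_j}y_j,\qquad j=p,\dots,1 .
\]
For $j\ge2$, let $n_j$ range over the integers in $[n_j^0,n_j^0+t^{\rho_j}]$. Given $y_1$, let $n_1$ be least such that the last coordinate of the sum of $\Phi$ from $y_0$ to $y_p$ is at least $t$. That coordinate is then $t+O(1)$, and $n_1=\pi_1t+o(t)$. These segments visit $Y$ boundedly often. By~\eqref{eq:geom}, their starting points form a set of measure $\approx\prod_jt^{\rho_j-1-\alpha_{i_j}}=t^{-\sigma}$.

For the full MLLT, suppose that $\Delta\ge\sigma^*$ and take a tuple attaining $\sigma^*$. If $p\ge2$, we modify both ends. The segment starts at $f_{i_1}^{-n_1}y_1$. We take $y_{p-1}=h_px$, with $x$ ranging over $\bigcup_{n\ge2n_p^0}I_{i_p,n}$, and the segment stops $n_p=n_p^0$ steps after reaching $x$. If $p=1$, the segment starts anywhere in this union and stops when the last coordinate first reaches $t$. By~\eqref{eq:geom} and~\eqref{eq:tails}, the starting points have measure $\approx t^{-\sigma^*}$ in both cases.

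\begin{lemma}\label{lem:fail}
Suppose that the sums of $V$ along the $T$-orbits above these segments are uniformly bounded, for $t$ in an unbounded set. Then for suitable nonnegative test functions, the second term in~\eqref{eq:split} at $z=0$ is $\gg t^{-\sigma}$ (respectively $t^{-\sigma^*}$) for these $t$. In particular, the corresponding MLLT fails at $q=0$.
\end{lemma}

\begin{proof}
Take a point of $M$ above a starting point. At time $t$, it is within a bounded number of iterates of the end of the segment. Hence $v_t=O(1)$ and $m_n=O(1)$, so $\varphi(m_n/t)=0$. Take $\xi=1$ on a large ball. For the full MLLT, take $\zeta_1=\zeta_2=1$. For the restricted MLLT, choose the interval containing $y_p$ so that sufficiently many of its images are bounded away from the $x_i$. Then take $\zeta_1=\zeta_2=1$ outside a small neighbourhood of the neutral orbits. This gives the lower bound. Since $|A_t|\gg t^\Delta$ and the first term in~\eqref{eq:split} already satisfies~\eqref{eq:MLLT}, the MLLT fails.
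\end{proof}

If $\eta>1/\alpha_*$, then every $\rho_j$ is zero, and the sum of $\Phi$ along a segment is $\sum_jn_j\tomega_{i_j}+O(1)$ by Lemma~\ref{lem:Phi}(b). The last coordinate gives $n_1=n_1^0+O(1)$. By~\eqref{eq:pi}, the sum is $(0,t)+O(1)$ for every $t$. Lemma~\ref{lem:fail} now completes the proof of part~(b).

\subsection{Rough observables}

It remains to prove~(c). The segments above do not depend on $V$, and we construct a new $V$ whose sums along them are bounded. Put $a=\omega_{i_1}/r(\hx_{i_1})$ and $u_j=\omega_{i_j}-a\,r(\hx_{i_j})$. Then $u_1=0$, and $a+\sum_j\pi_ju_j=0$ by~\eqref{eq:pi}. Choose a $C^\eta$ function $V^0$ equal to $\omega_i+a(r-r(\hx_i))$ on each $U_i\times\D$. Its sum along a segment is
\begin{equation}\label{eq:V0}
at+\sum_ju_jn_j+O(1)=\sum_{j\ge2}u_j(n_j-n_j^0)+O(1).
\end{equation}

We cancel the $j$'th term during excursion $j-1$. This is needed only when $\rho_j>0$, and for the full MLLT only when also $j<p$. Let $t$ run through the large powers of $4$. By~\eqref{eq:geom}, there is a piecewise affine function $\phi_{j,t}$ on $I_{i_{j-1}}$ such that
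\begin{itemize}
\item $\phi_{j,t}=n-n_j^0+O(1)$ on $h_jI_{i_j,n}$ for $0\le n-n_j^0\le t^{\rho_j}$;
\item $\phi_{j,t}$ vanishes outside the union of the $h_jI_{i_j,n}$ with $0\le n-n_j^0\le3t^{\rho_j}$;
\item $|\phi_{j,t}|_\infty\ll t^{\rho_j}$, and its Lipschitz constant is $O(t^{1+\alpha_{i_j}})$.
\end{itemize}
With $L=\lfloor\pi_{j-1}t/3\rfloor$, define
\[
V^{j,t}=-L^{-1}u_j\,\phi_{j,t}\circ f^l\quad\text{on $I_{i_{j-1},l}$},\qquad L<l\le2L,
\]
and $V^{j,t}=0$ elsewhere on $X$. This function has supremum $O(t^{\rho_j-1})$ and Lipschitz constant $O(t^{1+\alpha_{i_{j-1}}+\alpha_{i_j}})$. Its $\eta$-H\"older constant is therefore at most a constant times
\[
t^{(\rho_j-1)(1-\eta)+(1+\alpha_{i_{j-1}}+\alpha_{i_j})\eta}=1 .
\]
The supports are disjoint, so $V^1=V^0+\sum_{j,t}V^{j,t}$ is $C^\eta$, and $V^1(\hx_i)=\omega_i$.

During excursion $j-1$ of a segment with parameter $t$, the function $V^{j,t}$ sums to $-u_j\phi_{j,t}(y_{j-1})=-u_j(n_j-n_j^0)+O(1)$. For $t'\ne t$, the function $V^{j,t'}$ vanishes along this excursion because $\phi_{j,t'}(y_{j-1})=0$. By~\eqref{eq:V0}, the sums of $V^1$ along the segments are bounded.

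They remain bounded if we add to $V^1$ a smooth function of $x$ supported in the interior of $Y$. We use this freedom to obtain an admissible observable. Take $d+2$ periodic orbits of $T$ whose projections avoid the partition endpoints. Let $\mathbf r\in\R^{d+2}$ list the sums of $r$ along them. The matrix $\mathbf V\in\R^{(d+2)\times d}$ of the sums of the modified function $V'$ can be prescribed freely. Avoiding countably many null sets, we arrange that
\begin{equation}\label{eq:det}
\det(\mathbf V,\mathbf r,\mathbf k)\ne0\qquad\text{for all $\mathbf k\in\Z^{d+2}\setminus\R\mathbf r$}.
\end{equation}
A further modification away from these orbits gives $\int V'\,d\hat\mu=0$.

Suppose that $\phi\circ T=e^{i\bs\cdot(V',r)}\phi$ with $\phi:\hX\to\bbS^1$ measurable. Let $\Phi,\chi$ now correspond to $(V',r)$ and put $\phi'=\phi e^{i\bs\cdot\chi}$. Then $\phi'=e^{-i\bs\cdot\Phi_n}\phi'\circ T^n$ for all $n$. Approximating $\phi'$ in $L^1$ by continuous functions and letting $n\to\infty$ shows that $\phi'$ depends only on $x$. On $Y$ we have $\cL_\bs\phi'=\phi'$. Approximate $\phi'$ in $L^1$ by elements of $\cB$ and apply~\eqref{eq:DF}, whose proof did not use aperiodicity. This shows that $\phi'$ has a version in $\cB$. Evaluating on the periodic orbits gives $\mathbf Vs+s_0\mathbf r\in2\pi\Z^{d+2}$, so $s=0$ by~\eqref{eq:det}. Then $s_0=0$, because the original observable $v$ is aperiodic.

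In discrete time, the required observable is $V'$. In continuous time, multiply $V'(\hx)$ by a smooth function of $u$ with integral $1$ and support in $(0,\inf r)$. Lemma~\ref{lem:fail} gives part~(c). \qed

\section{Proof of Theorem~\ref{thm:q}}\label{sec:q}

Write $a_t=a_t(\alpha)$. Under the present hypotheses, $\ell=0$ and $\Psi=R\tomega_i+O(1)$ on $Y_i$.

\subsection{Failure when $d\ge d_c(q)$}

Let $J,J'$ attain the minimum defining $d_c(q)$, and write $q=\sum_{i\in J\cup J'}q_i\omega_i$ with $q_i\ge0$. By minimality, $q_i>0$ on $J'$. Also $J$ is cancelling, since moving an unnecessary index from $J$ to $J'$ would lower $\alpha|J|+|J'|$. By~\eqref{eq:pi}, there are integers $n_i$ with
\[
\sum_{i\in J\cup J'}n_i\tomega_i=(qa_t,t)+O(1),\qquad n_i\approx t\ \text{ on $J$},\qquad n_i\approx a_t\ \text{ on $J'$}.
\]
Join excursions of these lengths as in Subsection~\ref{sec:orbits}. The starting points have measure
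\[
\approx t^{-(1+\alpha)|J|}a_t^{-(1+\alpha)|J'|}\gg a_t^{-d_c(q)}\ge a_t^{-d}.
\]
The proof of Lemma~\ref{lem:fail}, with $z=qa_t$, shows that the restricted MLLT fails at $q$.

\subsection{Convergence when $d<d_c(q)$}

By~\eqref{eq:split}, it suffices to show that $E(t,qa_t)=o(a_t^{-d})$. Mark a cancelling tuple $J$ as in Lemma~\ref{lem:mark}. In Lemma~\ref{lem:scale} we have $\prod_jQ_j\ll t^{1+\eps_1-\alpha}$ at every scale. Hence for some small $c>0$, the words with more than $t^{1-c}$ letters contribute $o(a_t^{-d})$.

Consider words with $m\le t^{1-c}$ letters. Let $Z$ be a coordinate of $W'1_{\{R\le\eps'a_t\}}$, and let $\beta=\pm Pa_t^{-1}\log t$. By~\eqref{eq:mart} and~\eqref{eq:tails}, $|\cL Z|\ll a_t/t$ and $\cL Z^2\ll a_t^2/t$. Since $e^x\le1+x+x^2e^{|x|}$, we obtain $\cL e^{\beta Z}\le1+t^{c-1}$ for large $t$, provided that $\eps'P$ is small. Therefore $\mu(|Z_m|\ge\delta'a_t)\ll t^{-\delta'P}$ for each $\delta'>0$. Given $\delta'$, we take $P$ large and discard these events.

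A contributing word has $O(t/a_t)=o(a_t)$ letters with $R>\eps'a_t$. It follows that $q$ is within $O(\delta')$ of the cone generated by the vectors $\omega_i$ of these letters. There are finitely many such cones and they are closed, so for small $\delta'$ the cone contains $q$.

By~\eqref{eq:pi}, $\cone\omega_J$ is a linear subspace. Apply Carath\'eodory's theorem for cones in the quotient by this subspace. We obtain a set $J'$ of indices of letters with $R>\eps'a_t$ such that $q\in\cone\omega_{J\cup J'}$ and the $\omega_i$, $i\in J'$, are linearly independent in the quotient. Mark one such letter for each $i\in J'$. It has weight $O(t^{-(1+\alpha)/\alpha})$. There are now $p=|J|+|J'|$ marked letters, their vectors $\tomega_i$ are linearly independent, and $\Gamma(n)$ equals $\sum n_i\tomega_i$ plus a constant, up to a bounded error.

We repeat the proof of Lemma~\ref{lem:scale} for this marking, with a smaller $\eps_1$. This time we require also that the sum of $W$ over a good block is $O(N^{1/\alpha+\eps_1})$. By~\eqref{eq:mart}, the functions $W'\circ F^j$ are reverse martingale differences. The von Bahr-Esseen inequality~\cite{BE65} then gives $\int|W'_m|^\beta d\mu\ll m$ for $1\le\beta<\alpha$. So the blocks that are not good have total weight $O(N^{1-\eps_1/2})$, which suffices after doubling $L$.

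Exchanging good blocks now moves $\Gamma$ within a box with $d$ sides $O(N^{1/\alpha+\eps_1})$ and one side $O(N^{1+\eps_1})$. This box is covered by $O(N^{1-1/\alpha})$ balls of radius $N^{1/\alpha+\eps_1}$. Hence $O(N^{1+(p-1)/\alpha+p\eps_1})$ values of $n$ can occur. The longest gap still gives $O(N^{-d/\alpha})$, and each of the $p$ others gives $O(N)$. The total weight at scale $N$ is therefore at most a constant times
\[
N^{p+1+(p-1-d)/\alpha+p\eps_1}\;t^{-(1+\alpha)(|J|+|J'|/\alpha)} .
\]
At $N=1$, this is at most $t^{-d_c(q)/\alpha}$. At $N=t$, it equals
\[
t^{-d/\alpha+1-1/\alpha-|J|(\alpha-1/\alpha)+p\eps_1}\le t^{-d/\alpha+1-\alpha+p\eps_1}.
\]
For small $\eps_1$, both exponents are strictly less than $-d/\alpha$. Summing over the $O(\log t)$ scales gives $E(t,qa_t)=o(a_t^{-d})$. \qed

\begin{thebibliography}{99}

\bibitem{AD01} J.~Aaronson and M.~Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps. \emph{Stoch. Dyn.} \textbf{1} (2001) 193--237.

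\bibitem{AT20} J.~Aaronson and D.~Terhesiu. Local limit theorems for suspended semiflows. \emph{Discrete Contin. Dyn. Syst.} \textbf{40} (2020) 6575--6609.

\bibitem{BE65} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} \textbf{36} (1965) 299--303.

\bibitem{Berger19} Q.~Berger. Strong renewal theorems and local large deviations for multivariate random walks and renewals. \emph{Electron. J. Probab.} \textbf{24} (2019). arXiv:1807.03575.

\bibitem{Breiman} L.~Breiman. \emph{Probability}. Addison-Wesley, 1968.

\bibitem{CD19} F.~Caravenna and R.~Doney. Local large deviations and the strong renewal theorem. \emph{Electron. J. Probab.} \textbf{24} (2019) 1--48.

\bibitem{DN20} D.~Dolgopyat and P.~N\'andori. On mixing and the local central limit theorem for hyperbolic flows. \emph{Ergodic Theory Dynam. Systems} \textbf{40} (2020) 142--174.

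\bibitem{Doney97} R.~A.~Doney. One-sided local large deviation and renewal theorems in the case of infinite mean. \emph{Probab. Theory Related Fields} \textbf{107} (1997) 451--465.

\bibitem{FN71} D.~Kh.~Fuk and S.~V.~Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} \textbf{16} (1971) 643--660.

\bibitem{Gordin69} M.~I.~Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10} (1969) 1174--1176.

\bibitem{Gouezel04} S.~Gou\"ezel. Central limit theorem and stable laws for intermittent maps. \emph{Probab. Theory Related Fields} \textbf{128} (2004) 82--122.

\bibitem{Gouezel05} S.~Gou\"ezel. Berry-Esseen theorem and local limit theorem for non uniformly expanding maps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41} (2005) 997--1024.

\bibitem{Gouezel11} S.~Gou\"ezel. Correlation asymptotics from large deviations in dynamical systems with infinite measure. \emph{Colloq. Math.} \textbf{125} (2011) 193--212.

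\bibitem{Hennion93} H.~Hennion. Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. \emph{Proc. Amer. Math. Soc.} \textbf{118} (1993) 627--634.

\bibitem{MPT} I.~Melbourne, F.~P\`ene and D.~Terhesiu. Multivariate stable mixing local limit theorem for intermittent diffeomorphisms and flows. Preprint, 2026. arXiv:2610.15720.

\bibitem{PS20} M.~Pal\"o Forsstr\"om and J.~E.~Steif. A formula for hidden regular variation behavior for symmetric stable distributions. \emph{Extremes} \textbf{23} (2020) 667--691.

\bibitem{Sinai72} Ya.~G.~Sinai. Gibbs measures in ergodic theory. \emph{Russian Math. Surveys} \textbf{27} (1972) 21--69.

\bibitem{Thaler80} M.~Thaler. Estimates of the invariant densities of endomorphisms with indifferent fixed points. \emph{Israel J. Math.} \textbf{37} (1980) 303--314.

\bibitem{Watanabe07} T.~Watanabe. Asymptotic estimates of multi-dimensional stable densities and their applications. \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007) 2851--2879.

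\bibitem{Young99} L.-S.~Young. Recurrence times and rates of mixing. \emph{Israel J. Math.} \textbf{110} (1999) 153--188.

\end{thebibliography}

\end{document}
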